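\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[a4paper,margin=1.15in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sR}{\overline{\mathcal{R}}}
\newcommand{\Seg}{\Sigma^{\star}(\mu)}
\newcommand{\one}{\mathbf{1}}

\title{\textbf{Redistributive Segmentation of Arbitrary Markets}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the optimal redistributive segmentations of a monopoly market for every distribution of willingness to pay with a finite mean. A segmentation is optimal for some continuous, strictly redistributive welfare function if and only if it is saturated in a locally uniform sense. Without the uniformity, the finite-type characterization of Augias, Ghersengorin and Barreto does not extend. A saturated segmentation is given in closed form by its price distribution, and in atomless markets the optimum is unique.
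\end{abstract}

\section{Introduction}

A seller with data on her customers can quote different prices to different groups. Who gains depends on how the groups are drawn. \citet{BBM} show that they can be drawn so that buyers receive all surplus in excess of the uniform monopoly profit. Such a segmentation may, however, give the deepest discounts to the richest buyers.

\citet{AGB}, henceforth AGB, ask how a designer who favors poorer buyers should segment the market. They assume that willingness to pay, a buyer's \emph{type}, takes finitely many values. Their main theorem identifies optimal segmentations through the seller's binding incentive constraints. Call a segmentation \emph{saturated} if (a) in each segment but the most expensive, some higher price is also optimal for the seller, and (b) a type that appears in one segment is an optimal price in each more expensive segment that it can afford. AGB show that strictly redistributive objectives select saturated segmentations, and that each saturated segmentation is optimal for some nonzero, weakly redistributive objective.

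This paper removes the restriction to finitely many types and obtains an exact equivalence. The finite argument passes through two facts: saturated segmentations are undominated, and undominated segmentations are optimal. Both can fail, even for atomless markets (Section~\ref{sec:examples}). A segmentation can satisfy (a) and (b) although almost every buyer would pay strictly less if the market were not segmented at all. An undominated segmentation can be optimal for no strictly redistributive objective.

Our main result, Theorem~\ref{thm:main}, shows that one amendment suffices. The higher price in (a) must exceed the segment's price by a margin that is locally bounded away from zero, which is automatic with finitely many types. In every market with a finite mean, the segmentations that are saturated in this sense are exactly the optima of strictly redistributive objectives. The converse direction is constructive and leaves the welfare weights free: one can prescribe any strictly decreasing weights bounded away from zero, and adjust only the valuation of payments. If the market has no atoms, each strictly redistributive objective has a single optimum.

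The proof rests on a result about prices. Proposition~\ref{prop:prices} describes all price distributions that efficient segmentations can induce. For each of them, it gives a formula for one segmentation that every redistributive designer prefers to all others with those prices. The designer's problem is thereby reduced to the choice of a distribution on the line.

We then revisit progressive pricing. AGB's weak form of it holds in all markets (Corollary~\ref{cor:weak}). Their strong form, which is optimal in finite markets when redistributive concerns are strong enough, is never optimal in a regular atomless market unless uniform pricing already serves everyone (Corollary~\ref{cor:strong}).

\paragraph{Related Literature.}
The model, the redistributive order and the idea of saturation are due to AGB. We know of no earlier extension of their theorem beyond finite markets. For finite markets, a strict converse can also be deduced from their Lemma~3 and the fact that each efficient point of a polytope maximizes a strictly positive linear functional \citep{ABB}.\footnote{Strictness is needed for an equivalence, because all efficient segmentations tie under the weakly redistributive function $w\equiv1$. We follow the numbering of the current arXiv version of AGB.} That argument is unavailable in infinite dimensions, where even the density of supported points can fail \citep{DDM}, and it does not allow the weights to be prescribed.

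Equal-revenue segments go back to \citet{BBM}, and our use of decreasing welfare weights follows \citet{DKA}. \citet{DS} describe the welfare profiles that information policies can generate across types. \citet{BMSW} construct one segmentation that approximates a whole class of fairness criteria. \citet{BHW} maximize total consumer surplus when the seller also screens on quality. They too reduce segmentation to a problem in one function, in their case an inverse hazard rate.

Comparing supermodular expectations through joint distribution functions is classical \citep{Tchen}. Proposition~\ref{prop:prices} has counterparts for other constrained transport problems, notably the left-curtain coupling of \citet{BJ} and the directional coupling of \citet{NW}, whose distribution function is also a running extremum \citep[see also][]{AMZ}. Our formula is an instance of the reflection map of \citet{Sko}, applied to the seller's incentive constraints.

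\section{Model}

\paragraph{Primitives.}
A monopolist produces at zero cost for a unit mass of unit-demand buyers. Types $\theta\in\R_+$ are distributed according to a Borel probability measure $\mu$, the \emph{market}. Our only assumption on $\mu$ is that its mean is finite. It may have atoms, gaps, a singular part or unbounded support.

\paragraph{Segmentations.}
We label segments by their prices. As in Lemma~1 of AGB, a buyer who is priced out can be moved to a segment whose price equals his type, which harms nobody and preserves the seller's incentives. We therefore consider only efficient segmentations, and drop the adjective.

Let $\Omega=\{(\theta,p):0\le p\le\theta\}$. For a probability measure $\sigma$ on $\Omega$, let $\nu$ be its price marginal, $\sigma_p$ the distribution of types in segment $p$, and $\pi_p(q)=q\,\sigma_p([q,\infty))$ the profit from charging $q$ there. We call $\sigma$ a \emph{segmentation}, and write $\sigma\in\Seg$, if its type marginal is $\mu$ and
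\begin{equation}\label{eq:ob}
\pi_p(q)\le p\quad\text{for all $q\ge0$, for $\nu$-almost every $p$.}\tag{Ob}
\end{equation}
Equivalently, $q\,\sigma([q,\infty)\times A)\le\int_Ap\,d\nu$ for all $q$ and all Borel sets $A$. This is linear in $\sigma$, so obedient measures can be added. We write $\bar p=\sup\supp\nu$.

A price $q$ is \emph{optimal} in segment $p$ if $\pi_p(q)=p$. For almost every $p$, the function $\pi_p$ is upper semicontinuous and vanishes at infinity. If $p>0$, the optimal prices form a closed subset of $\supp\sigma_p$. Segment $0$ contains only type $0$, and all prices are optimal in it.

\paragraph{Redistributive welfare functions.}
Let $\cR$ be the set of continuous functions $w\colon\Omega\to\R_+$ that are non-increasing in $p$, satisfy $\int w(\theta,0)\,d\mu<\infty$, and value a discount more when it goes to a lower type:
\begin{equation}\label{eq:R}
w(\theta,p)-w(\theta,p')\ge w(\theta',p)-w(\theta',p')\qquad\text{for }p<p'\le\theta<\theta'.\tag{R}
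\end{equation}
The \emph{strictly redistributive} functions, $\sR$, are those that are strictly decreasing in $p$ and satisfy \eqref{eq:R} strictly. On a finite market these classes reduce to AGB's.\footnote{To extend a function given on types $\theta_1<\dots<\theta_K$, interpolate $w(\theta,\theta)$ and put $w(\theta,p)=w(\theta,\theta)+\int_p^\theta\kappa(\theta,a)\,da$. For $a\in[\theta_i,\theta_{i+1})$, let $\kappa(\cdot,a)$ be a continuous, nonnegative, decreasing interpolation of the numbers $[w(\theta_k,\theta_i)-w(\theta_k,\theta_{i+1})]/(\theta_{i+1}-\theta_i)$, $k>i$, chosen strictly decreasing in the strict case. For other $a$, take $\kappa=e^{-\theta}$.}

\paragraph{The designer's problem.}
A segmentation is \emph{optimal for $w$} if it maximizes $W(\sigma)=\int w\,d\sigma$ over $\Seg$. We write $\sigma'\succsim\sigma$ if $W(\sigma')\ge W(\sigma)$ for all $w\in\cR$. A segmentation $\sigma$ is \emph{undominated} if $\sigma'\succsim\sigma$ implies $\sigma'=\sigma$.

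\section{Three Illustrative Examples}\label{sec:examples}

The \emph{equal-revenue segment} on $[p,h]$ has demand $p/q$ at prices $q\in[p,h]$ and no demand above $h$. Its optimal prices are exactly those in $[p,h]$.

\begin{example}[An optimum]\label{ex:uniform}
Let $\nu$ be uniform on $[0,\frac12]$, and let segment $p$ be the equal-revenue segment on $[p,p+\frac12]$. Aggregate demand at $q$ is $1-q$, so the market is uniform on $[0,1]$. Appendix~\ref{app:converse} shows that this is the unique optimum for the weighted surplus $(\alpha-\theta)(\theta-p)$ whenever $\alpha\ge\frac32$. The greedy construction of \citet{BBM} has the same prices, but its segment $p$ ends at $\frac12+(\frac14-p^2)^{1/2}$, so the highest types go to the cheapest segments.
\end{example}

\begin{example}[The finite conditions are not sufficient]\label{ex:literal}
Let $\nu$ be uniform on $(1,\frac32)$, let segment $p$ be the equal-revenue segment on $[p,2p-1]$, and let $\mu$ be the resulting market. Every segment has optimal prices above its own. A type in segment $p$ is an optimal price in each more expensive segment that it can afford. So AGB's two conditions hold word for word. Yet for $q\in[1,2]$,
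\[
q\,\mu([q,\infty))\le q\,\nu(\{p:2p-1\ge q\})=q(2-q)\le1 .
\]
Without segmentation the seller would charge everyone the price $1$, which almost every buyer strictly prefers.
\end{example}

\begin{example}[Undominated but never optimal]\label{ex:greedy}
Let $\mu$ be uniform on $[1,3]$. Charge $1$ to the types below $2$, and $2$ to the others. This is obedient, and it is the outcome of AGB's greedy algorithm. Consider $w_0(\theta,p)=(2-\theta)^+(\theta-p)\in\cR$. No segment has a price below $1$, so a segmentation is optimal for $w_0$ if and only if almost all types below $2$ pay $1$. Segment $1$ then contains nobody else: with an extra mass $\varepsilon/2$ of higher types, its profit on $[1,2]$ would be $q(2+\varepsilon-q)/2$, which is increasing at $q=1$. The remaining buyers must pay at least $2$. Our segmentation therefore uniquely maximizes consumer surplus among the optima of $w_0$, and so it is undominated. But $1$ is the only optimal price in segment $1$. By Theorem~\ref{thm:main}, the segmentation is optimal for no $w\in\sR$.
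\end{example}

\section{Saturation and Optimality}

\subsection{Characterization}

For $a\ge0$, let $\Theta_\sigma(a)$ be the support of the measure $\sigma(\,\cdot\times[0,a))$. These are the types of the buyers who pay less than $a$.

\begin{definition}[Saturation]\label{def:sat}
A segmentation $\sigma$ is \emph{saturated} if:
\begin{enumerate}[(a)]
\item for each $z<\bar p$ there is $\delta>0$ such that almost every segment $p\le z$ has an optimal price $q\ge p+\delta$;
\item whenever $r\in\Theta_\sigma(a)$ and $r>a$, the price $r$ is optimal in almost every segment $p\in[a,r)$.
\end{enumerate}
\end{definition}

In a finite market this is Definition~1 of AGB, with $\delta$ the smallest distance between two types. Example~\ref{ex:uniform} is saturated. Example~\ref{ex:literal} violates (a), because its margins shrink to zero as $p\downarrow1$.

\begin{theorem}[Optimal segmentations of arbitrary markets]\label{thm:main}
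Let $\mu$ be any market with a finite mean.
\begin{enumerate}[(i)]
\item Every $w\in\cR$ has an optimal segmentation. If $w$ is strictly decreasing in $p$, it has a saturated one. If $w\in\sR$, all of its optimal segmentations are saturated.
\item Let $\sigma$ be saturated, and let $\lambda\colon\R_+\to\R$ be continuous and strictly decreasing with $\inf\lambda>0$. There is a bounded, continuous, strictly increasing function $u$ such that $\sigma$ is optimal for
\[
w(\theta,p)=\lambda(\theta)\,[u(\theta)-u(p)]\in\sR .
\]
\item If $\mu$ is atomless, every $w\in\sR$ has exactly one optimal segmentation.
\end{enumerate}
\end{theorem}

Thus \emph{a segmentation is optimal for some $w\in\sR$ if and only if it is saturated}. In an atomless market it is then the only optimum of that function.

The qualifications in (i) and (iii) are needed. The function $w_0$ of Example~\ref{ex:greedy} has no saturated optimum, whereas in finite markets AGB obtain one for every $w\in\cR$. Their three-type example has several optima when $\lambda(2)=4\lambda(3)$.

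\subsubsection{Intuition}

Condition (b) says that buyers are sorted as assortatively as the seller's incentives allow, given the price distribution. Condition (a) concerns the price distribution itself. Suppose some cheap segments have no optimal price more than $\delta$ above their own. The designer can remove a few of their buyers whose surplus is below $\delta$, and give the vacant places to buyers from much more expensive segments. For small $\delta$, the loss is negligible and the gain is not.

For the converse, call a price interval $[a,r)$ tight if $r$ is optimal in almost all of its segments. Under (a) and (b), overlapping tight intervals cover the range from $0$ to $\bar p$. The constraint on the lowest interval has a shadow price, and each interval passes part of it on to higher prices. We choose $u'$ at each price to match the shadow price that arrives there. In Example~\ref{ex:literal} no tight interval crosses the price $1$, so nothing arrives above it.

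\subsubsection{Proof of Theorem~\ref{thm:main}}

We describe a segmentation by
\[
H_\sigma(a,q)=\sigma(p\ge a,\ \theta<q),\qquad a\ge0,\ 0<q\le\infty,
\]
the mass of buyers who have a type below $q$ and still pay at least $a$. Let $Q=\{(a,q):0\le a<q\le\infty\}$. The first step, proved in Appendix~\ref{app:order}, is a form of AGB's Proposition~1 that needs no finiteness.

\begin{lemma}\label{lem:order}
The set $\Seg$ is nonempty, convex and weakly compact. For each $w\in\cR$, the functional $W$ is continuous, and there is a measure $\rho$ on $Q$ such that
\begin{gather}
\rho\bigl([p,p')\times(\theta,\infty]\bigr)=w(\theta,p)-w(\theta,p')\qquad(p<p'\le\theta),\label{eq:rho}\\
W(\sigma')-W(\sigma)=\int_Q(H_\sigma-H_{\sigma'})\,d\rho .\label{eq:W}
\end{gather}
Moreover, $\sigma'\succsim\sigma$ if and only if $H_{\sigma'}\le H_\sigma$. If this holds and $\sigma'\ne\sigma$, then $W(\sigma')>W(\sigma)$ for all $w\in\sR$.
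\end{lemma}

To deter a deviation to $r>p$, segment $p$ needs a share of at least $1-p/r$ of types below $r$. The segments priced at $a$ or more therefore need a mass
\[
B_\nu(a,r)=\int_{[a,\infty)}\Bigl(1-\frac pr\Bigr)^{+}\nu(dp),\qquad 0<r\le\infty,
\]
of such types. The next result, proved in Appendix~\ref{app:prices}, shows that these requirements are the only restrictions on prices.

\begin{proposition}[Price distributions]\label{prop:prices}
A probability measure $\nu$ on $\R_+$ is the price distribution of a segmentation of $\mu$ if and only if
\begin{equation}\label{eq:feas}
B_\nu(a,r)\le\mu([a,r))\qquad\text{for all }(a,r)\in Q.
\end{equation}
In that case there is a segmentation $\sigma^\nu$ with price distribution $\nu$ and
\begin{equation}\label{eq:formula}
H_{\sigma^\nu}(a,q)=\sup_{q\le r\le\infty}\bigl\{B_\nu(a,r)-\mu([q,r))\bigr\}.
\end{equation}
Every segmentation $\sigma$ with price distribution $\nu$ satisfies $\sigma^\nu\succsim\sigma$. It equals $\sigma^\nu$ if and only if it satisfies condition (b).
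\end{proposition}

Three lemmas remain. They are proved in Appendices~\ref{app:margin}, \ref{app:converse} and~\ref{app:unique}.

\begin{lemma}\label{lem:margin}
If $w\in\cR$ is strictly decreasing in $p$, every optimal segmentation satisfies condition (a).
\end{lemma}

\begin{lemma}\label{lem:converse}
Let $\sigma$ and $\lambda$ be as in Theorem~\ref{thm:main}(ii). There is an integrable, almost everywhere positive function $f$ on $\R_+$ such that $\sigma$ is optimal for $\lambda(\theta)\int_p^\theta f(a)\,da$.
\end{lemma}

\begin{lemma}\label{lem:unique}
Let $\mu$ be atomless. If the average of two segmentations satisfies condition (b), they have the same price distribution.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:order}, an optimum $\sigma$ exists. Let $\nu$ be its price distribution. By Proposition~\ref{prop:prices}, $\sigma^\nu$ is also optimal and satisfies (b). If $w$ is strictly decreasing in $p$, it satisfies (a) by Lemma~\ref{lem:margin}. If $w\in\sR$, Lemma~\ref{lem:order} forces $\sigma=\sigma^\nu$. This proves (i). Part (ii) is Lemma~\ref{lem:converse}, with $u(p)=\int_0^pf$. For (iii), the average of two optima is optimal and hence saturated. By Lemma~\ref{lem:unique} the two optima share a price distribution $\nu$, and both equal $\sigma^\nu$.
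\end{proof}

\subsection{Progressive Pricing}

AGB's weak monotonicity says that more expensive segments reach higher types. It holds in every market.

\begin{corollary}\label{cor:weak}
Let $\sigma$ be optimal for some $w\in\sR$. Outside a $\nu$-null set of prices, $p<p'$ implies $\supp\sigma_p\cap(p',\infty)\subseteq\supp\sigma_{p'}$, and hence $\sup\supp\sigma_p\le\sup\supp\sigma_{p'}$.
\end{corollary}

\begin{proof}
Fix a rational $a>0$. For almost every $p<a$ we have $\supp\sigma_p\subseteq\Theta_\sigma(a)$. Apply (b) to a countable dense subset of $\Theta_\sigma(a)$. Since optimal prices form a closed set, for almost every $p'\ge a$ all points of $\Theta_\sigma(a)\cap(p',\infty)$ are optimal in segment $p'$, and so lie in $\supp\sigma_{p'}$. Discard these countably many null sets, and choose $a$ between $p$ and $p'$.
\end{proof}

A segmentation is \emph{strongly monotone} if $\nu((p,\theta))=0$ for $\sigma$-almost every $(\theta,p)$, so that segments overlap only at their endpoints. In finite markets, such segmentations are optimal when welfare weights fall fast enough (AGB, Proposition~2). Call $\mu$ \emph{regular} if it is atomless, its support is an interval, and $xP(x)$ is concave, where $P(x)$ is the price at which a mass $x\in(0,1]$ buys.

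\begin{corollary}\label{cor:strong}
Let $\mu$ be regular, and suppose its lowest type is not a uniform monopoly price. Then no $w\in\sR$ has a strongly monotone optimum.
\end{corollary}

\begin{proof}
Suppose $\sigma$ is saturated and strongly monotone. By hypothesis $\nu$ is not a point mass, and $\nu(\{0\})=0$. Choose $z$ with $\min\supp\nu<z<\bar p$, and take $\delta$ from (a). Almost every segment $p\le z$ contains a positive mass of types at least $p+\delta$, so $\nu((p,p+\delta))=0$. The points of $\supp\nu\cap[0,z]$ with this property are $\delta$-separated, and so are finite in number. Hence $\supp\nu$ has an isolated lowest point $p_1>0$ and a next point $p_2$.

By efficiency and strong monotonicity, segment $p_1$ consists of exactly the types below $p_2$. Put $x_2=\mu([p_2,\infty))>0$. The price $P(x)$, for $x>x_2$, earns $(1-x_2/x)\cdot xP(x)$ from this segment. This function is strictly log-concave, so the segment has only one optimal price. That contradicts (a).
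\end{proof}

\subsection{Discussion}

In finite markets, the saturated and the undominated segmentations coincide (AGB, Lemma~3). In general the first set is smaller, by Example~\ref{ex:greedy}, but it is dense in the second. This is the analogue for segmentations of the density theorem of \citet{ABB}. The proof is in Appendix~\ref{app:dense}.

\begin{proposition}\label{prop:dense}
Every saturated segmentation is undominated. Every undominated segmentation is a weak limit of saturated ones.
\end{proposition}

\section{Concluding Remarks}

With a uniform margin in condition (a), saturation describes the redistributive frontier exactly, in every market with a finite mean. A point of this frontier can be recovered from the prices it generates, by \eqref{eq:formula}. For a given $w$, the designer's problem becomes the convex program of minimizing $\int H_{\sigma^\nu}\,d\rho$, up to a constant, over the distributions $\nu$ that satisfy \eqref{eq:feas}. We do not solve that program in closed form for general $w$ and $\mu$. Lemma~\ref{lem:bound} below gives a way to verify a candidate, and we use it for Example~\ref{ex:uniform}.

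\appendix

\section{Proof of Lemma~\ref{lem:order}}\label{app:order}

Charging each buyer his type is a segmentation, and convexity follows from the linear form of \eqref{eq:ob}. The set $\Seg$ is tight because $p\le\theta$ and the type marginal is fixed. Condition \eqref{eq:ob} is equivalent to
\[
\int\psi(p)\bigl(p-q\one\{\theta>q\}\bigr)\,d\sigma\ge0
\]
for all $q$ and all continuous, compactly supported $\psi\ge0$. (To recover $\theta\ge q$, let rational prices increase to $q$.) The integrand is bounded and upper semicontinuous, so the condition survives weak limits. Hence $\Seg$ is compact. The bound $0\le w(\theta,p)\le w(\theta,0)$ makes $w$ uniformly integrable, so $W$ is continuous.

Fix $t>0$. Because $w$ is continuous, non-increasing in $p$ and satisfies \eqref{eq:R}, formula \eqref{eq:rho} defines a finite Lebesgue--Stieltjes measure on $[0,t)\times(t,\infty]$. Its mass on $[p,p')\times\{\infty\}$ is $\lim_{\theta\to\infty}[w(\theta,p)-w(\theta,p')]$. These measures agree on overlaps, and their domains for rational $t$ cover $Q$. This defines $\rho$. By continuity of $w$, it gives no mass to any single value of $a$. Therefore
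\[
w(\theta,p)=w(\theta,\theta)+\rho(\{(a,q):p<a\le\theta<q\}),
\]
and Tonelli's theorem gives
\[
W(\sigma)=\int w(\theta,\theta)\,d\mu+\int_Q\bigl[\mu([a,q))-H_\sigma(a,q)\bigr]\,d\rho .
\]
All terms are nonnegative and finite, and \eqref{eq:W} follows. In particular, $H_{\sigma'}\le H_\sigma$ implies $\sigma'\succsim\sigma$.

The function $H_\sigma$ determines $\sigma$, is continuous from below in $(a,q)$, and does not depend on $\sigma$ when $a=0$ or $q\le a$. So a strict inequality between $H_\sigma$ and $H_{\sigma'}$ at one point holds on an open rectangle in $Q$. If $w\in\sR$, then $\rho$ charges every such rectangle, which proves the last claim. Finally, any finite measure $\rho$ on $Q$ with a Lebesgue density arises from the function
\begin{equation}\label{eq:wfromrho}
w(\theta,p)=\rho\bigl([p,\theta)\times(\theta,\infty]\bigr)\in\cR .
\end{equation}
Taking Lebesgue measure on a rectangle shows that $\sigma'\succsim\sigma$ implies $H_{\sigma'}\le H_\sigma$. \qed

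\section{Proof of Proposition~\ref{prop:prices}}\label{app:prices}

\paragraph{Slack.}
For a segmentation $\sigma$, put $T_\sigma=H_\sigma-B_\nu$. Then $T_\sigma(a,r)=0$ if $r\le a$ or $r=\infty$, and otherwise
\[
T_\sigma(a,r)=\frac1r\int_{[a,r)}\bigl(p-\pi_p(r)\bigr)\,\nu(dp)\ge0 .
\]
So $T_\sigma$ is non-increasing in $a$. It is lower semicontinuous in $r$, since $H_\sigma(a,\cdot)$ is non-decreasing and left-continuous while $B_\nu(a,\cdot)$ is continuous. Call $(a,r)$ \emph{tight} if $a<r<\infty$ and $T_\sigma(a,r)=0$. Condition (b) says that $(a,r)$ is tight whenever $a<r\in\Theta_\sigma(a)$. For $q\le r\le\infty$, we have the identity
\begin{equation}\label{eq:gap}
H_\sigma(a,q)-\bigl[B_\nu(a,r)-\mu([q,r))\bigr]=T_\sigma(a,r)+\sigma(p<a,\ q\le\theta<r)\ \ge0 .
\end{equation}

\paragraph{Necessity and the lower bound.}
The inequalities $B_\nu(a,r)\le H_\sigma(a,r)\le\mu([a,r))$ give \eqref{eq:feas}. Let $H(a,q)$ denote the right-hand side of \eqref{eq:formula}. By \eqref{eq:gap}, $H\le H_\sigma$.

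\paragraph{Construction.}
Assume \eqref{eq:feas}, and put $\varphi_a(r)=B_\nu(a,r)-\mu([0,r))$. Then
\[
H(a,q)=\mu([0,q))+\sup_{r\ge q}\varphi_a(r).
\]
This is left-continuous in $q$, because $\varphi_a$ is. It is left-continuous in $a$, because $|\varphi_a-\varphi_{a'}|\le\nu([a,a'))$ for $a<a'$.

Fix $a<a'$. The function $g(r)=\varphi_a(r)-\varphi_{a'}(r)=\int_{[a,a')}(1-p/r)^+d\nu$ is nonnegative and non-decreasing. Hence
\begin{equation}\label{eq:incr}
H(a,q)-H(a',q)\ge g(q)\ge0 .
\end{equation}
We claim that the left-hand side is non-decreasing in $q$. Let $q<q'$. Let $X,Y$ be the suprema of $\varphi_a$ over $[q,q')$ and $[q',\infty]$, and let $X',Y'$ be those of $\varphi_{a'}$. Then $X\le X'+g(q')$ and $Y\ge Y'+g(q')$, so $(X-Y)^+\le(X'-Y')^+$. This rearranges to
\[
\max\{X,Y\}-\max\{X',Y'\}\le Y-Y',
\]
which is the claim.

Also $B_\nu(a,q)\le H(a,q)\le\nu([a,\infty))$, so $H(a,q)\to0$ as $a\to\infty$. It follows that there is a measure $\sigma^\nu$ on $\R_+^2$ with $\sigma^\nu(p\ge a,\theta<q)=H(a,q)$. Letting $q\to\infty$ in the same bounds shows that its price marginal is $\nu$. By \eqref{eq:feas}, $\varphi_0\le0=\varphi_0(\infty)$, so its type marginal is $\mu$. Again by \eqref{eq:feas}, $H(a,a)=0$ for all $a>0$, so it is concentrated on $\Omega$. By \eqref{eq:incr}, $\sigma^\nu_p([0,q))\ge(1-p/q)^+$ for almost every $p$, first for all rational $q$ and then for all $q$ by left-continuity. This is \eqref{eq:ob}. So $\sigma^\nu$ is a segmentation, and $\sigma^\nu\succsim\sigma$ by Lemma~\ref{lem:order}.

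\paragraph{Condition (b).}
Define
\[
\hat r(a,q)=\min\{r\in[q,\infty]:T_\sigma(a,r)=0\}.
\]
The minimum exists by lower semicontinuity. If (b) holds and $q>a$, then $[q,\hat r(a,q))$ contains no point of $\Theta_\sigma(a)$. So
\begin{equation}\label{eq:equality}
\text{the right-hand side of \eqref{eq:gap} vanishes at } r=\hat r(a,q),
\end{equation}
and therefore $\sigma=\sigma^\nu$.

Conversely, let $\sigma=\sigma^\nu$, let $a<r_0\in\Theta_\sigma(a)$, and let $0<\varepsilon<r_0-a$. Put $q=r_0-\varepsilon$ and $m=\sigma(p<a,\ |\theta-r_0|<\varepsilon)>0$. By \eqref{eq:formula}, some $r\ge q$ makes the right-hand side of \eqref{eq:gap} smaller than $\min\{m,\varepsilon\}$. This $r$ satisfies $|r-r_0|\le\varepsilon$ and $T_\sigma(a,r)<\varepsilon$. Lower semicontinuity gives $T_\sigma(a,r_0)=0$. \qed

\section{Proof of Lemma~\ref{lem:margin}}\label{app:margin}

Let $\sigma$ be optimal and let $0\le z<\bar p$. Choose $z<b<d$ with $m=\nu([b,d])>0$. Let $\beta$ be the distribution of types among the buyers who pay a price in $[b,d]$. By \eqref{eq:ob}, $q\,\beta([q,\infty))\le d$ for all $q$. In particular $\beta([b,2d])\ge\frac12$. Put
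\[
\gamma=\tfrac12\min_{\theta\in[b,2d]}\bigl[w(\theta,z)-w(\theta,b)\bigr]>0 .
\]
By uniform continuity, there is $\delta\in(0,b-z)$ such that $w(\theta,p)-w(\theta,\theta)\le\gamma/2$ whenever $p\le z$ and $p\le\theta\le p+\delta$. For $p\le z$, let
\[
g(p)=p-\sup_{q\ge p+\delta}\pi_p(q)\ge0 .
\]
This function is measurable, because $\pi_p$ is left-continuous. The supremum is attained for almost every $p$, so it suffices to show that $g=0$ almost everywhere.

Suppose not. Put $\eta(p)=m\,g(p)/d$ and $\bar\eta=\int_{[0,z]}\eta\,d\nu$, so that $0<\bar\eta\le m$. Fix $p\le z$ and write $t=p+\delta<d$. Then
\[
\sigma_p([p,t))=1-\pi_p(t)/t\ge g(p)/t\ge\eta(p).
\]
Let $\xi_p\le\sigma_p$ consist of the highest types in $[p,t)$, up to a mass $\eta(p)$. That is, $\xi_p([q,\infty))=\min\{\eta(p),\sigma_p([q,t))\}$. Replace $\sigma_p$ by the probability measure
\[
\sigma'_p=\sigma_p-\xi_p+\eta(p)\beta,
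\]
which is concentrated on $[p,\infty)$. This segment is obedient. Indeed, for $q<t$,
\[
q\,\sigma'_p([q,\infty))\le\max\{\pi_p(q),\ \pi_p(t)+t\,\eta(p)\}\le p,
\]
and for $q\ge t$ we have $q\,\sigma'_p([q,\infty))\le\pi_p(q)+d\,\eta(p)\le p$.

To restore the type marginal, scale all segments in $[b,d]$ by $1-\bar\eta/m$, and charge each buyer removed through $\xi_p$ his own type. The result is a sum of obedient measures, and hence a segmentation of $\mu$. The buyers drawn from $\beta$ paid at least $b$ and now pay at most $z$, which raises welfare by at least $\bar\eta\gamma$. The removed buyers lower it by at most $\bar\eta\gamma/2$. This contradicts optimality. \qed

\section{Proof of Lemma~\ref{lem:converse}, and Example~\ref{ex:uniform}}\label{app:converse}

We first show that tight intervals cover the price range. If $(a,r)$ is tight, then
\begin{equation}\label{eq:tail}
r\,\mu([r,\infty))\ge\int_{[a,r)}p\,d\nu .
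\end{equation}
The left-hand side tends to zero as $r\to\infty$, because $\mu$ has a finite mean.

\begin{lemma}\label{lem:cover}
Let $\sigma$ be saturated, with $\bar p>0$. Then some pair $(0,r_0)$ is tight, and each $z\in(0,\bar p)$ satisfies $a<z<r$ for some tight pair $(a,r)$.
\end{lemma}

\begin{proof}
\emph{Step 1: for each $z\in[0,\bar p)$, some pair $(z,r)$ is tight.} Take $z'\in(z,\bar p)$, and let $\delta$ be given by (a) for $z'$.

Suppose first that $z$ is a positive atom of $\nu$. Segment $z$ has an optimal price $r>z$, which lies in $\supp\sigma_z$ and hence in $\Theta_\sigma(a)$ for all $a>z$. By (b), $r$ is optimal in almost every segment in $(z,r)$ as well. So $(z,r)$ is tight.

Otherwise, segment $z$ contributes nothing to $T_\sigma(z,\cdot)$. If $\nu((z,r))=0$ for some $r>z$, we are done. If not, take $a_n\downarrow z$ with $a_n<\min\{z',z+\delta\}$. The segments in $(z,a_n)$ have positive mass and earn positive profit at prices above $z+\delta$. So $\Theta_\sigma(a_n)$ contains some $r_n\ge z+\delta$, and $(a_n,r_n)$ is tight by (b). Since $\nu((z,z+\delta))>0$, \eqref{eq:tail} shows that $(r_n)$ is bounded. Let $r$ be a limit point. For each $a>z$ we have $T_\sigma(a,r_n)=0$ for large $n$, and hence $T_\sigma(a,r)=0$. Letting $a\downarrow z$ shows that $(z,r)$ is tight.

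\emph{Step 2.} Let $z\in(0,\bar p)$, and take $\delta<z$ from (a). If $\nu((z-\delta,z))=0$, then $(z-\delta/2,r)$ is tight, with $r$ from Step~1. Otherwise $\nu((z-\delta,a))>0$ for some $a<z$. These segments earn positive profit at prices above $z$, so $\Theta_\sigma(a)$ contains some $r>z$. By (b), $(a,r)$ is tight.
\end{proof}

Next we bound the gain from any change of segmentation. Let $\sigma$ satisfy (b), and let $\lambda\ge0$ be continuous and non-increasing. Let $\Lambda$ be the measure on $(0,\infty]$ with $\Lambda((\theta,\infty])=\lambda(\theta)$. The function $\hat r$ of Appendix~\ref{app:prices} is Borel, being monotone in $a$ and left-continuous in $q$. For $s>a\ge0$, define, with $1/\infty=0$,
\[
c(a)=\int_{(a,\infty]}\Bigl(1-\frac a{\hat r(a,q)}\Bigr)\Lambda(dq),\qquad
K(a,s)=\int_{(a,\infty]}\frac{\one\{s<\hat r(a,q)\}}{\hat r(a,q)}\,\Lambda(dq).
\]
The point $q=\infty$ has $\Lambda$-mass $\lambda_\infty=\inf\lambda$. It contributes $\lambda_\infty$ to $c$ and nothing to $K$. Hence
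\begin{equation}\label{eq:contract}
\lambda_\infty\le c(a)\le\lambda(0),\qquad\int_a^\infty K(a,s)\,ds\le c(a)-\lambda_\infty .
\end{equation}

\begin{lemma}\label{lem:bound}
Let $f\ge0$ be integrable and let $w(\theta,p)=\lambda(\theta)\int_p^\theta f$. For a segmentation $\sigma'$ with price distribution $\nu'$, put $\Delta(s)=\nu'([0,s))-\nu([0,s))$. Then
\[
W(\sigma')-W(\sigma)\le\int_0^\infty E(s)\Delta(s)\,ds,\quad\text{where }E(s)=c(s)f(s)-\int_0^sf(a)K(a,s)\,da .
\]
Moreover, $\int_0^r\Delta\le0$ whenever $(0,r)$ is tight for $\sigma$.
\end{lemma}

\begin{proof}
For $a<r<\infty$ we have $B_\nu(a,r)=\frac1r\int_a^r\nu([a,s))\,ds$. Therefore
\begin{equation}\label{eq:L}
B_\nu(a,r)-B_{\nu'}(a,r)=\Bigl(1-\frac ar\Bigr)\Delta(a)-\frac1r\int_a^r\Delta(s)\,ds .
\end{equation}
For $r=\infty$, the difference is $\Delta(a)$. Apply \eqref{eq:equality} to $\sigma$ and \eqref{eq:gap} to $\sigma'$, both at $r=\hat r(a,q)$. This gives
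\[
H_\sigma(a,q)-H_{\sigma'}(a,q)\le B_\nu(a,r)-B_{\nu'}(a,r).
\]
Here $\rho=f(a)\,da\,\Lambda(dq)$, so \eqref{eq:W} yields
\[
W(\sigma')-W(\sigma)\le\int_0^\infty f(a)\Bigl[c(a)\Delta(a)-\int_a^\infty K(a,s)\Delta(s)\,ds\Bigr]da .
\]
By \eqref{eq:contract} and $|\Delta|\le1$, we may exchange the integrals, which proves the first claim. If $(0,r)$ is tight, then $B_\nu(0,r)=\mu([0,r))\ge B_{\nu'}(0,r)$. Since $\Delta(0)=0$, the second claim follows from \eqref{eq:L}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:converse}]
If $\bar p=0$, all types are $0$ and any positive integrable $f$ will do. Otherwise take $r_0$ from Lemma~\ref{lem:cover}, and define
\[
f_0=\frac{\one_{[0,r_0)}}{c},\qquad f_{n+1}(s)=\frac1{c(s)}\int_0^sf_n(a)K(a,s)\,da,\qquad f=\sum_{n\ge0}f_n .
\]
By \eqref{eq:contract}, $\int cf_{n+1}\le(1-\lambda_\infty/\lambda(0))\int cf_n$. Since $\lambda_\infty>0$, the function $f$ is integrable. At every $s$ it satisfies
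\begin{equation}\label{eq:volterra}
c(s)f(s)=\one_{[0,r_0)}(s)+\int_0^sf(a)K(a,s)\,da .
\end{equation}
So $E=\one_{[0,r_0)}$ almost everywhere. By Lemma~\ref{lem:bound}, $\sigma$ is optimal for $\lambda(\theta)\int_p^\theta f$.

We claim that $f>0$ on $[0,\bar p)$. Otherwise, let $z$ be the infimum of its zeros, so that $r_0\le z<\bar p$. Take a tight pair $(a_0,r)$ with $a_0<z<r$. Let $a\in(a_0,z)$ and $s\in[z,r)$. The pair $(a,r)$ is also tight, so $s<\hat r(a,q)\le r$ for all $q\in(s,r)$. Thus $K(a,s)\ge(\lambda(s)-\lambda(r))/r>0$. By \eqref{eq:volterra}, $f>0$ on $[z,r)$, which contradicts the choice of $z$.

Finally, add $e^{-a}\one\{a>\bar p\}$ to $f$. This adds mass to $\rho$ only where $a>\bar p$, and there $H_\sigma=0\le H_{\sigma'}$ for every $\sigma'$. By \eqref{eq:W}, $\sigma$ remains optimal.
\end{proof}

\paragraph{Verification of Example~\ref{ex:uniform}.}
Only the values of $w$ on $[0,1]^2$ matter. So take $f=\one_{[0,1]}$ and $\lambda(\theta)=\alpha-\min\{\theta,1\}$. Put $h(a)=\min\{a+\frac12,1\}$. For $a<1$, we have $\hat r(a,q)=q$ if $a<q\le h(a)$, and $\hat r(a,q)=\infty$ for $\Lambda$-almost every larger $q$. Hence, for $s\in(0,1)$,
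\[
E(s)=\alpha-s-\int_s^{h(s)}\frac{2s-(q-\frac12)^+}{q}\,dq .
\]
On $(0,\frac12)$,
\[
E'(s)=\frac1{1+2s}-2\log\Bigl(1+\frac1{2s}\Bigr)<0 .
\]
On $[\frac12,1)$, the inequality $\log s\ge1-1/s$ gives
\[
E(s)=\alpha+1-2s+(2s+\tfrac12)\log s\ge\alpha-\tfrac32\ge0 .
\]
Each pair $(0,r)$ with $r\le\frac12$ is tight, so $\int_0^r\Delta\le0$ for these $r$. Also $\Delta\le0$ on $[\frac12,1]$, and $\Delta=0$ above $1$. Therefore
\[
\int_0^\infty E\Delta=E(\tfrac12)\int_0^{1/2}\Delta+\int_0^{1/2}\bigl(-E'(r)\bigr)\Bigl(\int_0^r\Delta\Bigr)dr+\int_{1/2}^1E\Delta\ \le0 .
\]
So the segmentation is optimal. It is the only optimum by Theorem~\ref{thm:main}(iii), applied to a positive, strictly decreasing extension of the weights beyond $1$.

\section{Proof of Lemma~\ref{lem:unique}}\label{app:unique}

Let $\sigma=(\sigma^1+\sigma^2)/2$ satisfy (b), and let $\nu_1,\nu_2$ be the two price distributions. Put
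\[
N_i(s)=\nu_i([0,s)),\qquad\Delta=N_1-N_2,\qquad G(a)=\int_a^\infty\Delta(s)\,ds .
\]
Since $|\Delta(s)|\le\mu([s,\infty))$, the function $G$ is finite and Lipschitz, and it vanishes at infinity.

Fix $a>0$ with $\nu([a,\infty))>0$. By (b) and \eqref{eq:tail}, the set $\Theta_\sigma(a)$ is bounded. Let $h=h(a)$ be the largest point of $\Theta_\sigma(a)\cup\{a\}$. Then $T_\sigma(a,h)=0$. As $T_\sigma$ is the average of two nonnegative terms, $T_{\sigma^i}(a,h)=0$ for both $i$. Because $\mu$ is atomless, almost every buyer who pays less than $a$ under $\sigma^i$ has a type strictly below $h$. Consequently
\[
\mu([0,h))=N_i(a)+B_{\nu_i}(a,h)=\frac1h\Bigl[aN_i(a)+\int_a^hN_i(s)\,ds\Bigr].
\]
Subtracting the two equations gives
\begin{equation}\label{eq:delay}
a\Delta(a)+G(a)=G(h(a)).
\end{equation}
If $\nu([a,\infty))=0$, then $\Delta(a)=0$, and \eqref{eq:delay} holds with $h(a)=a$.

By \eqref{eq:delay}, the derivative of $G(a)/a$ is $-G(h(a))/a^2$ almost everywhere. Hence
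\[
G(a)=\int_a^\infty G(h(s))\,\frac a{s^2}\,ds ,
\]
and the weights $a/s^2$ integrate to one. Suppose $G(a_1)\ne0$ for some $a_1>0$, and let $a$ be the largest maximizer of $|G|$ on $[a_1,\infty)$. For $s>a$ we have $h(s)\ge s$, so $|G(h(s))|<|G(a)|$. This contradicts the last display. Thus $G=0$ and $\nu_1=\nu_2$. \qed

\section{Proof of Proposition~\ref{prop:dense}}\label{app:dense}

A saturated segmentation is optimal for some $w\in\sR$, so it is undominated by Lemma~\ref{lem:order}.

Now let $\sigma$ be undominated. Let $\rho_0=e^{-q}\,da\,dq$, a probability measure on $Q$. For $\varepsilon>0$ and $\tau\in\Seg$, put
\[
J_\varepsilon(\tau)=\int_Q\Bigl[\tfrac12\bigl((H_\tau-H_\sigma)^+\bigr)^2+\varepsilon H_\tau\Bigr]d\rho_0 .
\]
Weak convergence of $\tau$ implies convergence of $H_\tau$ almost everywhere. So $J_\varepsilon$ is continuous and has a minimizer $\tau_\varepsilon$. Differentiating along the segment from $\tau_\varepsilon$ to any $\tau\in\Seg$ gives
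\[
\int_Q(H_\tau-H_{\tau_\varepsilon})\,d\rho_\varepsilon\ge0,\qquad\text{where }\rho_\varepsilon=\bigl[(H_{\tau_\varepsilon}-H_\sigma)^++\varepsilon\bigr]\rho_0 .
\]
By \eqref{eq:W}, $\tau_\varepsilon$ is optimal for the function that \eqref{eq:wfromrho} associates with $\rho_\varepsilon$. This function is in $\sR$, because $\rho_\varepsilon$ has a positive density. So $\tau_\varepsilon$ is saturated.

Since $J_\varepsilon(\tau_\varepsilon)\le J_\varepsilon(\sigma)\le\varepsilon$, any limit point $\tau$ as $\varepsilon\to0$ satisfies $H_\tau\le H_\sigma$ almost everywhere, and hence everywhere by continuity from below. Thus $\tau\succsim\sigma$, and so $\tau=\sigma$. \qed

\end{document}
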